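\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Generalized traces miss a tangent vector]{Generalized trace functions miss a tangent vector to the $SO(2n,\C)$-character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sikora's theorem that generalized trace functions fail to generate the coordinate ring of the $SO(2n,\C)$-character variety of a group of corank $\geq 2$, for every $n\geq 2$. We write down a Zariski tangent vector which kills all these functions, by the chain rule, but does not kill a certain Pfaffian. The argument is the same for all $n$.
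\end{abstract}

\maketitle

Let $\Gamma$ be a finitely generated group and $G$ a complex reductive group. The character variety $X_G(\Gamma)$ is the affine algebraic set whose coordinate ring $\C[X_G(\Gamma)]$ consists of the conjugation invariant regular functions on $\Hom(\Gamma,G)$. An element $\gamma\in\Gamma$ and a finite dimensional algebraic representation $\phi$ of $G$ give one such function, the generalized trace function
$$\tau_{\phi,\gamma}(\rho)=\tr\phi(\rho(\gamma)).$$
These functions generate the full trace algebra $\FT_G(\Gamma)\subset\C[X_G(\Gamma)]$ of \cite{S-gen}. The two algebras are equal for the special linear, symplectic and odd special orthogonal groups, cf.\ \cite{S-gen}. Sikora showed that the even special orthogonal groups behave differently when $\Gamma$ has corank $\geq 2$, that is, when $\Gamma$ maps onto the free group $F_2$.

\begin{theorem}[{\cite[Thm.~1]{S-SO}}]\label{main}
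If $\Gamma$ has corank $\geq 2$ and $n\geq 2$, then
$$\FT_{SO(2n,\C)}(\Gamma)\varsubsetneq\C[X_{SO(2n,\C)}(\Gamma)].$$
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem.

The original proof has two stages. The case $n=2$ is settled in \cite{S-quo} by finding generators of both algebras for $F_2$, with some help from computer algebra. The general case is reduced to that one in \cite{S-SO}, using those generators, recursions for polarized Pfaffians, and an analysis of Weyl group orbits of weights.

Later work gives a shorter route for $n\geq 3$. Simplifying and extending an example of Larsen \cite{La}, Weidner \cite{We} found two non-conjugate homomorphisms $\Z_4\times\Z_4\to SO(2n,\C)$ whose values at each element are conjugate. Pulled back to $\Gamma$, they are distinct points of the character variety at which all generalized trace functions agree. No finite group yields such a pair for $n=2$, as shown by Yu \cite{Yu}, who also gives a proof of the case $n=2$, $\Gamma=F_2$ of Theorem \ref{main}. This route therefore needs two different arguments.

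Here a single argument covers all $n\geq 2$. In place of two points we exhibit a nonzero tangent vector which the generalized trace functions do not detect. We need no generators for the coordinate ring of any character variety, no trace identities, and no description of the representations of $SO(2n,\C)$.

Several ingredients are borrowed. The use of the double cover of $SO(4,\C)$ by $SL(2,\C)\times SL(2,\C)$, and of degree considerations, goes back in this problem to \cite{S-quo}; compare also \cite{Yu}. The device of adding $2\times 2$ blocks on which $\Gamma$ acts through a homomorphism to $\C^*$ is from \cite{S-SO}. The function $Q$ below is, up to a constant, one of the polarized Pfaffians of \cite{ATZ,S-gen}, and for $n=2$ it is one of the functions shown in \cite{S-quo} to lie outside the full trace algebra. What we add is the family (\ref{e_rho}) and the derivation (\ref{e_delta}), which replace both the computation of generators and the reduction to $n=2$.

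\section{Proof of Theorem \ref{main}}

Neither algebra depends on the matrix realization of $SO(2n,\C)$, so we choose a convenient one. Let $V=(\C^2\otimes\C^2)\oplus\C^{2n-4}$. Put
$$x_1=e_1\otimes e_2,\quad y_1=-e_2\otimes e_1,\quad x_2=e_1\otimes e_1,\quad y_2=e_2\otimes e_2,$$
and let $x_3,y_3,\dots,x_n,y_n$ be a basis of $\C^{2n-4}$. Give $V$ the symmetric bilinear form for which $\la x_j,y_j\ra=\la y_j,x_j\ra=1$ and all other products of basis vectors vanish, and let $G=SO(V)\cong SO(2n,\C)$. On $\C^2\otimes\C^2$ this form is
$$\la\xi\otimes\eta,\xi'\otimes\eta'\ra=\det(\xi,\xi')\det(\eta,\eta').$$
Hence there is a homomorphism
$$\Phi:SL(2,\C)\times SL(2,\C)\times\C^*\to G$$
such that $\Phi(g,h,z)$ acts on $\C^2\otimes\C^2$ by $g\otimes h$ and, for $j\geq 3$, multiplies $x_j$ by $z$ and $y_j$ by $z^{-1}$.

Fix an epimorphism $\Gamma\to F_2$, elements $a,b\in\Gamma$ mapping to the two free generators, and $\lambda\in\C^*$ with $\lambda^4\neq 1$. For $u=(u_1,u_2)\in\C^2$, let $\theta_u:\Gamma\to SL(2,\C)$ and $\chi:\Gamma\to\C^*$ be the homomorphisms which factor through $F_2$ and satisfy
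$$\theta_u(a)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\theta_u(b)=\begin{pmatrix}u_1&1\\u_1u_2-1&u_2\end{pmatrix},$$
$\chi(a)=\lambda^2$ and $\chi(b)=1$. For $u,v\in\C^2$, define $\rho_{u,v}:\Gamma\to G$ by
\begin{equation}\label{e_rho}
\rho_{u,v}(\gamma)=\Phi\big(\theta_u(\gamma),\theta_v(\gamma),\chi(\gamma)\big).
\end{equation}
The entries of each $\rho_{u,v}(\gamma)$ are polynomials in $u_1,u_2,v_1,v_2$. So is $f(\rho_{u,v})$ for every $f\in\C[X_G(\Gamma)]$, and we set
\begin{equation}\label{e_delta}
\delta(f)=\left(\frac{\partial^2}{\partial u_1\partial v_2}-\frac{\partial^2}{\partial u_2\partial v_1}\right)f(\rho_{u,v})\,\bigg|_{u=v=0}.
\end{equation}

\begin{proposition}\label{tangent}
The linear map $\delta:\C[X_G(\Gamma)]\to\C$ satisfies:
\begin{enumerate}
\item[(i)] $\delta(f_1f_2)=f_1(\rho_{0,0})\,\delta(f_2)+f_2(\rho_{0,0})\,\delta(f_1)$ for all $f_1,f_2$;
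\item[(ii)] $\delta(\tau_{\phi,\gamma})=0$ for all $\phi$ and $\gamma$;
\item[(iii)] $\delta\neq 0$.
\end{enumerate}
\end{proposition}

Part (i) says that $\delta$ is a Zariski tangent vector to $X_G(\Gamma)$ at $[\rho_{0,0}]$. In particular, its kernel is a subalgebra. That subalgebra contains $\FT_G(\Gamma)$ by (ii) and is proper by (iii). Thus Theorem \ref{main} follows from the proposition.

For part (ii) we recall a classical fact, with its proof.

\begin{lemma}\label{class}
Every regular class function $F$ on $SL(2,\C)\times SL(2,\C)$ has the form $F(g,h)=P(\tr g,\tr h)$ for some polynomial $P(r,s)$.
\end{lemma}

\begin{proof}
Let $C_r=\left(\begin{smallmatrix}r&1\\-1&0\end{smallmatrix}\right)$ and $P(r,s)=F(C_r,C_s)$. An element of $SL(2,\C)$ of trace $r\neq\pm2$ is conjugate to $C_r$. So the identity holds on a dense set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
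(i) Conjugation by $E=\diag(i,-i)\in SL(2,\C)$ fixes $\theta_u(a)$ and takes $\theta_u(b)$ to $-\theta_{-u}(b)$. Since $(-g)\otimes(-h)=g\otimes h$, conjugation by $\Phi(E,E,1)\in G$ takes $\rho_{u,v}$ to $\rho_{-u,-v}$. Therefore $f(\rho_{u,v})=f(\rho_{-u,-v})$ for every $f\in\C[X_G(\Gamma)]$, and all first derivatives of $f(\rho_{u,v})$ vanish at the origin. Now (i) is the product rule.

\smallskip
(ii) Apply Lemma \ref{class} to $F(g,h)=\tr\phi\big(\Phi(g,h,\chi(\gamma))\big)$. It gives
$$\tau_{\phi,\gamma}(\rho_{u,v})=P\big(t(u),t(v)\big),\quad\text{where } t(u)=\tr\theta_u(\gamma).$$
The same polynomial $t$ appears in both arguments. By the chain rule,
$$\frac{\partial^2\,\tau_{\phi,\gamma}(\rho_{u,v})}{\partial u_j\,\partial v_k}\bigg|_{u=v=0}
=\frac{\partial^2P}{\partial r\,\partial s}\big(t(0),t(0)\big)\cdot\frac{\partial t}{\partial u_j}(0)\cdot\frac{\partial t}{\partial u_k}(0).$$
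This is symmetric in $j$ and $k$, so $\delta(\tau_{\phi,\gamma})=0$.

\smallskip
(iii) To $M\in G$ associate the alternating form
$$\omega_M(w,w')=\la Mw,w'\ra-\la w,Mw'\ra$$
on $V$. Let $\nu_j=x_j^*\wedge y_j^*$, where the stars denote the dual basis, and define a regular function $Q$ on $\Hom(\Gamma,G)$ by the following equation in $\bigwedge^{2n}V^*$:
$$\omega_{\rho(b)}\wedge\omega_{\rho(a)}^{\,n-1}=Q(\rho)\ \nu_1\wedge\dots\wedge\nu_n.$$
Conjugating $\rho$ by $N\in G$ pulls both $2$-forms back by $N^{-1}$, and so multiplies the left side by $\det N^{-1}=1$. Hence $Q\in\C[X_G(\Gamma)]$.

Let $A=\rho_{u,v}(a)$ and $B=\rho_{u,v}(b)$. Then $A$ fixes $x_1$ and $y_1$ and, for $j\geq2$, multiplies $x_j$ by $\lambda^2$ and $y_j$ by $\lambda^{-2}$. Therefore $\omega_A=(\lambda^2-\lambda^{-2})(\nu_2+\dots+\nu_n)$ and
$$\omega_A^{\,n-1}=c\ \nu_2\wedge\dots\wedge\nu_n,\quad\text{where } c=(n-1)!\,(\lambda^2-\lambda^{-2})^{n-1}\neq0.$$
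Consequently, only the $\nu_1$-term of $\omega_B$ contributes to $Q(\rho_{u,v})$. Its coefficient is $\la Bx_1,y_1\ra-\la x_1,By_1\ra$. These two products are the diagonal entries of $\theta_u(b)\otimes\theta_v(b)$ at $e_1\otimes e_2$ and at $e_2\otimes e_1$, namely $u_1v_2$ and $u_2v_1$. Thus
$$Q(\rho_{u,v})=c\,(u_1v_2-u_2v_1)\quad\text{and}\quad\delta(Q)=2c\neq0.$$
This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The same proof works under the weaker assumption that $\Gamma$ maps onto $\Z_p*\Z$ for some $p\geq3$, where $\Z_p$ is cyclic of order $p$. Take $\lambda^2$ to be a primitive $p$-th root of unity. Then $\rho_{u,v}(a)^p=I$, so the representations $\rho_{u,v}$ of $F_2$ descend to $\Z_p*\Z$ and can be pulled back to $\Gamma$. In the proof of (ii), one evaluates $\theta_u$ and $\chi$ on any element of $F_2$ with the same image in $\Z_p*\Z$ as $\gamma$.
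\end{remark}

\end{document}
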